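\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm, centering]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
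\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Oscillating potentials of growing amplitude]
{Schr\"odinger operators with oscillating potentials of growing amplitude: the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L05, 34L40; Secondary 11J83, 34E20}
\keywords{Schr\"odinger operators; essential spectrum; dense point spectrum;
metric Diophantine approximation; Tur\'an determinants}

\begin{document}

\begin{abstract}
We determine the spectral type of $-u''+g x^a\sin(x^b)u$ on the half-line for all
$a,b>0$ off the line $b=1+a/2$, which was studied by \'Swiderski and Trojan, and almost
every coupling $g$. The spectrum is discrete exactly when $a>\max\{2,b\}$. Otherwise it is
dense pure point below the line, while above it the essential spectrum is absolutely
continuous. Below the line the essential spectrum depends on arithmetic properties of $g$.
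For $a>2$ the exceptional couplings form a set of Hausdorff dimension $1/2+1/a$. The
spectrum of $-u''+x\sin(x)u$ is the whole real line, because $\Gamma(1/4)^4/\pi^2$ is
irrational.
\end{abstract}

\maketitle

\section{Introduction}
A real function $\frakq\in C^\infty(\RR)$ is called a \emph{profile} if it has a period
$\omega>0$, its mean is zero, and all its zeros are simple. The main example is the sine.
Given a profile, exponents $a,b>0$ and a \emph{coupling} $g>0$, we put
\begin{equation}
\label{eq:tau}
 \tau_g u=-u''+gVu, \qquad V(x)=x^a\frakq(x^b),\quad x\ge0 .
\end{equation}
For $\eta$ in the unit circle $\sS^1\subset\RR^2$, let $H_{g,\eta}$ act as $\tau_g$ on
\[
 \Dom(H_{g,\eta})=\big\{u\in H^2_{\rm loc}([0,\infty)) : u,\tau_gu\in L^2(0,\infty),\
 \eta_2u(0)=\eta_1u'(0)\big\},
\]
and let $\sfs(\cdot\,;E)$ solve $\tau_gu=Eu$ with $(u(0),u'(0))=\eta$. In the limit point
case $H_{g,\eta}$ is self-adjoint. Its spectral measure $\mu_{g,\eta}$ is the one for which
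$f\mapsto\int f(x)\sfs(x;\cdot)\ud x$ is a unitary map onto $L^2(\mu_{g,\eta})$. In the
limit circle case a boundary condition at infinity has to be added, and then the spectrum
is discrete. In both cases the essential spectrum is independent of the boundary
conditions. We denote it by $\Sigma_g$.

The family \eqref{eq:tau} is a classical test case for operators whose potentials are
unbounded in both directions. Wildly oscillating potentials were considered by Littlewood
\cite{Littlewood} and McLeod \cite{McLeod}, and Weyl's alternative for \eqref{eq:tau} was
analyzed by Atkinson, Eastham and McLeod \cite{AEM}. Comparing the local period $x^{1-b}$
of $V$ with the local wavelength $x^{-a/2}$, one is led to three cases:
\begin{enumerate}[label=\rm(\Roman*), ref=\Roman*]
\item\label{fast} $b>1+a/2$, \emph{fast oscillations};
\item\label{crit} $b=1+a/2$, \emph{the critical line};
\item\label{slow} $b<1+a/2$, \emph{slow oscillations}.
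\end{enumerate}
In the part $b>a+1$ of Case~\ref{fast} the operator resembles the free one, see White
\cite{White} and Luki\'c, Sukhtaiev and Wang \cite{LSW}. Case~\ref{crit} is covered by the
theory of periodically modulated Sturm--Liouville parameters of \'Swiderski and Trojan
\cite{ST}. There the answer is governed by the trace of the monodromy matrix of
$-b^2y''+g\frakq y=0$. If its modulus exceeds $2$, then $\Sigma_g=\emptyset$. If its
modulus is less than $2$, then the absolutely continuous spectrum is $\RR$ for $a\le2$,
and $\tau_g$ is in the limit circle case for $a>2$. This leaves out a discrete set of
couplings.

In Case~\ref{slow} the potential is a chain of deepening wells separated by increasingly
opaque barriers. Barriers are known to exclude absolutely continuous spectrum, and to
produce point spectrum for almost every boundary condition or local perturbation, see
Simon and Spencer \cite{SS}, Kirsch, Molchanov and Pastur \cite{KMP}, and Stolz
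\cite{Stolz}. Such arguments do not locate the spectrum. In particular, they do not tell
whether it is discrete. Our main result answers this question and completes the picture
for all exponents and almost all couplings.

\begin{maintheorem}
\label{thm:A}
Let $\frakq$ be a profile, $b\ne1+a/2$ and $\eta\in\sS^1$. For almost every $g>0$ the
following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item If $a>\max\{2,b\}$, then the spectrum is discrete.
\item If $a\le\max\{2,b\}$ and $b<1+a/2$, then the spectrum of $H_{g,\eta}$ equals $\RR$
and is pure point. Each eigenfunction is $O(\exp(-cx^{1+a/2}))$ for some $c>0$.
\item If $a\le\max\{2,b\}$ and $b>1+a/2$, then $\Sigma_g$ is a half-line or $\RR$, and
$\mu_{g,\eta}$ is absolutely continuous in its interior.
\end{enumerate}
\end{maintheorem}

For instance, $gx^a\sin x$ typically has dense point spectrum for $a\le2$ and discrete
spectrum for $a>2$. A transition of this kind is known for random potentials of growing
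amplitude \cite{GJMS}, where it comes from the independence of infinitely many variables.
Here there is only the one parameter $g$.

Most of the work concerns Case~\ref{slow}, for which we set
\begin{equation}
\label{eq:exponents}
 \alpha=\frac{1+a/2-b}{b}>0,\qquad \gamma=\frac ab,\qquad\text{so that}\qquad
 \frac{1+\alpha}{\gamma}=\frac12+\frac1a .
\end{equation}
As $g$ increases, the $k$th level of the $n$th well crosses the energy zero at a
\emph{resonant coupling} $g_{n,k}\asymp(k+1)^2n^{-2\alpha}$, with a speed asymptotic to a
number $v_n\asymp n^\gamma$. The definitions are given in Section~\ref{sec:cells}. These
numbers determine the essential spectrum for every coupling.

\begin{maintheorem}
\label{thm:B}
Let $b<1+a/2$ and $g>0$. Then $\tau_g$ is in the limit point case, and $\Sigma_g$ is the
set of finite limits of sequences $v_{n_i}(g_{n_i,k_i}-g)$ with $n_i\to\infty$.
\end{maintheorem}

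By the Bohr--Sommerfeld rule, $\sqrt{g_{n,k}}$ is roughly a multiple of
$(k+\frac12)n^{-\alpha}$, so we face a problem of inhomogeneous Diophantine approximation.
The corrections to this rough formula may be much larger than the required accuracy. We
therefore prove a theorem of Khintchine type which tolerates them, see
Theorem~\ref{thm:khintchine}. It is sharp enough to include the endpoint $a=2$, and it also
gives the size of the exceptional set.

\begin{maintheorem}
\label{thm:C}
Let $b<1+a/2$ and $\mathcal G=\{g>0:\Sigma_g=\RR\}$. Then $\mathcal G$ is a dense
$G_\delta$ subset of $(0,\infty)$. Moreover:
\begin{enumerate}[label=\rm(\roman*)]
\item If $a\le2$, then $\mathcal G$ has full Lebesgue measure.
\item If $a>2$, then both $\mathcal G$ and $\{g>0:\Sigma_g\ne\emptyset\}$ have Hausdorff
dimension $\frac12+\frac1a$ in every open subinterval of $(0,\infty)$.
\item If $a<b$, or if $a=b$ and $2a/(2-a)\notin\NN$, then $\mathcal G=(0,\infty)$. For the
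remaining exponents with $a=b$ the complement of $\mathcal G$ is at most countable.
\end{enumerate}
\end{maintheorem}

The exponents $a=b=1$ are among the remaining ones in (iii). In Everitt's catalogue
\cite{Everitt} the equation with the potential $x\sin x$ is named after Littlewood and
McLeod, and its spectrum is described as discrete.\footnote{We quote the catalogue from
memory. We have not been able to consult \cite{Littlewood,McLeod}, so we cannot exclude
that they anticipate a part of Theorem~\ref{thm:D}. No proof below depends on these three
sources.} The next theorem shows that it is not discrete for any coupling.

\begin{maintheorem}
\label{thm:D}
Let $V(x)=x\sin x$ and $\vartheta=32\pi^2g/\Gamma(1/4)^4$. If $\vartheta$ is irrational,
then $\Sigma_g=\RR$. If $\vartheta$ is rational, then $\Sigma_g$ is a finite union of
arithmetic progressions, namely
\[
 \Sigma_g=\Big\{E_0+\frac\pi2\Big(\frac{k(k+1)}2-\vartheta\big(n-\tfrac14\big)\Big):
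 k\in\NN_0,\ n\in\ZZ\Big\},
\]
where $E_0$ is an absolute constant. In particular, for $g=1$ the spectrum is $\RR$. It is
purely singular for every $\eta$, and pure point for almost every $\eta$.
\end{maintheorem}

In Case~\ref{fast} there are no exceptional couplings. Let $Q$ be the primitive of $\frakq$
with mean zero, and let $\Theta$ be the mean of $g^2Q^2/b^2$.

\begin{maintheorem}
\label{thm:E}
Let $b>1+a/2$ and $g>0$. Then $\tau_g$ is in the limit circle case if and only if $a>b$.
If $a\le b$, then $\Sigma_g$ equals $[0,\infty)$, $[-\Theta,\infty)$ or $\RR$, according as
$b>a+1$, $b=a+1$ or $b<a+1$. In the interior of $\Sigma_g$ every $\mu_{g,\eta}$ is
absolutely continuous, with a continuous positive density.
\end{maintheorem}

Theorem~\ref{thm:E} overlaps with \cite{AEM,White,LSW}, and we claim no novelty for Weyl's
classification or for the range $b>a+1$. To keep Theorem~\ref{thm:A} self-contained we give
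one proof for all of Case~\ref{fast}, using the Tur\'an determinants introduced for
differential equations in \cite{ST}.

The condition $a>\max\{2,b\}$ means $a>2$ in Case~\ref{slow} and $a>b$ in Case~\ref{fast}.
Hence Theorem~\ref{thm:A} follows from Theorems~\ref{thm:C} and~\ref{thm:E} together with
the localization result, Theorem~\ref{thm:loc}.

Here is the plan of the article. Section~\ref{sec:well} contains semiclassical estimates
for one well. In Section~\ref{sec:ess} we decouple the wells and prove Theorem~\ref{thm:B}.
The Diophantine result is obtained in Section~\ref{sec:dioph}, and in
Section~\ref{sec:coupling} it is used to prove Theorem~\ref{thm:C}. Point spectrum is the
subject of Section~\ref{sec:loc}. In Section~\ref{sec:fast} we prove Theorem~\ref{thm:E}.
Section~\ref{sec:examples} treats the potentials $x^a\sin x$ and contains the proof of
Theorem~\ref{thm:D}.

\subsection*{Notation}
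The letters $c,C$ denote positive constants which may change from line to line, and
$A\asymp B$ means $cB\le A\le CB$. We write $\|\cdot\|_I$ for the norm of $L^2(I)$ and
$|F|$ for the Lebesgue measure of $F$. Eigenvalues of regular problems are numbered
increasingly from $k=0$.

\section{A single well}
\label{sec:well}
Let $I$ be a compact interval. A real function $W\in C^\infty(I)$ is a \emph{well} if it
has exactly two zeros $s_-<s_+$, both simple and interior, and is negative between them.
We set
\[
 S(W)=\frac1\pi\int_{s_-}^{s_+}|W|^{1/2},\qquad
 \langle f\rangle_W=\frac{\int_{s_-}^{s_+}f|W|^{-1/2}}{\int_{s_-}^{s_+}|W|^{-1/2}},\qquad
 \sfm(W)=-\langle W\rangle_W>0 .
\]
By a \emph{family} we mean a jointly smooth function of $s\in I$ and of a parameter $\xi$
in a compact box. For families the above quantities are smooth in $\xi$, as one sees by
factoring $(s-s_-)(s-s_+)$ out of $W$ and mapping $[s_-,s_+]$ affinely onto $[0,1]$.
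Moreover,
\begin{equation}
\label{eq:dS}
 \partial_\xi\log S(W)=\frac{\langle\partial_\xi W\rangle_W}{2\langle W\rangle_W}.
\end{equation}
The Bohr--Sommerfeld expansion is classical, see e.g.\ \cite{CdV}. We need to control its
dependence on $\xi$, so we derive it from the equally classical hypervirial identity.

\begin{lemma}
\label{lem:average}
Let $W_\xi$ be a family of wells and $f_\xi$ a family of real functions. There are smooth
functions $c_i(\xi)$, with $c_0=\langle f\rangle_W$, having the following property. If
$\lambda\ge1$ and $\psi$ is a real solution of $\psi''=\lambda^2W_\xi\psi$ with
$\psi|_{\partial I}=0$ and $\|\psi\|_I=1$, then for every $M\ge1$
\[
 \int_If_\xi\psi^2=\sum_{i<M}c_i(\xi)\lambda^{-2i}+O(\lambda^{-2M})
\]
uniformly in $\xi$.
\end{lemma}
\begin{proof}
Put $\tilde f=f-\langle f\rangle_W$ and
\[
 \chi(s)=\frac{\sign W(s)}{2|W(s)|^{1/2}}\int_{s_-}^s\tilde f\,|W|^{-1/2},
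 \qquad\text{so that}\qquad 2W\chi'+W'\chi=\tilde f .
\]
If $W=(s-s_-)w$, then near $s_-$ we have
\[
 \chi(s)=\frac{\sign w(s)}{2|w(s)|^{1/2}}
 \int_0^1\big(\tilde f\,|w|^{-1/2}\big)\big(s_-+r(s-s_-)\big)\frac{\ud r}{\sqrt r}.
\]
Since $\langle\tilde f\rangle_W=0$, the lower limit in the definition of $\chi$ may be
replaced by $s_+$, which gives an analogous formula near $s_+$. Hence $\chi$ is jointly
smooth in $(s,\xi)$.

The function $y=\psi^2$ satisfies $y'''=\lambda^2(4Wy'+2W'y)$. On $\partial I$ we have
$y=y'=0$ and $y''=2\psi'^2$. Multiplying the equation by $\chi$ and integrating by parts,
we get
\begin{equation}
\label{eq:virial}
 \int_If\psi^2=\langle f\rangle_W+\frac1{2\lambda^2}\int_I\chi'''\psi^2
 -\frac1{\lambda^2}\big[\chi\psi'^2\big]_{\partial I}.
\end{equation}
In a fixed neighborhood of an endpoint $s_0$ of $I$ we have $W\ge c^2$, and so
$|\psi(s)|\ge|\psi'(s_0)|\sinh(c\lambda|s-s_0|)/(c\lambda)$ there. As $\|\psi\|_I=1$, the
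boundary term is exponentially small in $\lambda$. It remains to iterate
\eqref{eq:virial}, with $\chi'''/2$ in place of $f$.
\end{proof}

Let $e_k$ be the $k$th Dirichlet eigenvalue of $-\lambda^{-2}\partial_s^2+W$ on $I$, with
normalized eigenfunction $\psi$. Then
$\partial_\lambda e_k=-2\lambda^{-3}\|\psi'\|_I^2<0$, and $e_k$ decreases from $+\infty$ to
$\min W$ as $\lambda$ runs over $(0,\infty)$. Thus it vanishes at exactly one point
$\lambda_k(W)$, which is smooth along families. By the min-max principle,
$\lambda_k(W)\ge c(k+1)$. We set
\[
 \nu_k(W)=\lambda_k(W)S(W).
\]

\begin{proposition}
\label{prop:BS}
For a family of wells, $\partial_\xi\log\nu_k(W_\xi)=O(k^{-2})$ uniformly in $\xi$ as
$k\to\infty$. For each well $W$ there are real numbers $\mathsf c_i$ such that for every
$M\ge1$
\begin{equation}
\label{eq:BS}
 \nu_k(W)=\big(k+\tfrac12\big)
 \Big(1+\sum_{1\le i<M}\mathsf c_i\big(k+\tfrac12\big)^{-2i}+O(k^{-2M})\Big).
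\end{equation}
\end{proposition}
\begin{proof}
At $\lambda=\lambda_k$ we have $\lambda^{-2}\|\psi'\|_I^2=-\int W\psi^2$. Differentiating
the equation $e_k=0$, we obtain
\[
 \partial_\xi\log\lambda_k=-\frac{\int(\partial_\xi W)\psi^2}{2\int W\psi^2}.
\]
We expand both integrals by Lemma~\ref{lem:average} and add \eqref{eq:dS}. The leading
terms cancel, so there are smooth functions $\tilde c_i$ such that
\begin{equation}
\label{eq:ode}
 \partial_\xi\log\nu_k=\sum_{1\le i<M}\tilde c_i(\xi)\nu_k^{-2i}+O(k^{-2M}).
\end{equation}
For $M=1$ this is the first assertion.

Next, let $W_0(s)=(s-s_-)(s-s_+)$ and $\lambda=\lambda_k(W_0)$. On the whole line the
operator $-\lambda^{-2}\partial_s^2+W_0$ has the eigenvalues
$\hat e_i=(2i+1)/\lambda-2S(W_0)$, and $\hat e_k\le e_k=0$. Hence its first
$k+1=O(\lambda)$ normalized eigenfunctions and their derivatives are
$O(\ue^{-c\lambda})$ in $L^2$ outside any fixed neighborhood of $[s_-,s_+]$. Cutting them
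off inside $I$ and using the min-max principle, we get
$0=e_k\le\hat e_k+O(\ue^{-c\lambda})$. Therefore
$\nu_k(W_0)=k+\frac12+O(\ue^{-ck})$.

The functions $W_\xi=(1-\xi)W_0+\xi W$, $\xi\in[0,1]$, form a family of wells. Integrating
\eqref{eq:ode} from $\xi=0$ gives \eqref{eq:BS} for all $W_\xi$ with $M=1$. Suppose that
\eqref{eq:BS} holds for some $M$, uniformly in $\xi$ and with continuous coefficients.
Inserting it into \eqref{eq:ode} of order $M+1$ and integrating again, we obtain it for
$M+1$.
\end{proof}

\section{The essential spectrum}
\label{sec:ess}
From now until the end of Section~\ref{sec:loc} we assume that $b<1+a/2$.

\subsection{Resonant couplings}
\label{sec:cells}
Let $(t_n:n\in\ZZ)$ be the increasing sequence of midpoints of the components of
$\{\frakq<0\}$. There is $n_*\ge1$ such that $t_{n+n_*}=t_n+\omega$. Let $t_n+P_n$ be the
closed interval formed by the $n$th component and three quarters of each of the two
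adjacent components of $\{\frakq>0\}$. For large $n$ we set
\[
 x_n=t_n^{1/b},\qquad \ell_n=\frac{x_n}{bt_n},\qquad I_n=x_n+\ell_nP_n,\qquad
 B_n=I_{n-1}\cap I_n .
\]
Then $\ell_nx_n^{a/2}=t_n^\alpha/b$ and $V(x_n+\ell_ns)=x_n^aW_n(s,1/t_n)$, where
\[
 W_n(s,\epsilon)=(1+\epsilon s/b)^a\,
 \frakq\Big(t_n+\frac{(1+\epsilon s/b)^b-1}{\epsilon}\Big),\qquad s\in P_n .
\]
This function is smooth near $\epsilon=0$, and $W_n(s,0)=\frakq(t_n+s)$. Thus
$W_n(\cdot,\epsilon)-e$ is a family of wells for small $(\epsilon,e)$. As $W_{n+n_*}=W_n$,
only finitely many families occur.

The map $x\mapsto x^b$ sends the endpoints of $I_n$ to those of $t_n+P_n$, up to $O(1/n)$.
So for $n\ge n_0$ only consecutive intervals $I_n$ meet, $|B_n|\asymp\ell_n$, and
$V\asymp x_n^a$ on $B_n$. We always assume that $n\ge n_0$.

Let $H_g^{(n)}$ be $\tau_g$ on $I_n$ with the Dirichlet conditions, and let $E_{n,k}(g)$ be
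its eigenvalues. In the variable $s$ the equation $\tau_g\psi=E\psi$ becomes
\begin{equation}
\label{eq:scaled}
 \psi''=\lambda^2\big(W_n(s,1/t_n)-e\big)\psi,\qquad
 \lambda=\frac{\sqrt g\,t_n^\alpha}{b},\quad e=\frac{E}{gx_n^a}.
\end{equation}
Hence $E_{n,k}$ has exactly one positive zero $g_{n,k}$, given by
$\sqrt{g_{n,k}}=bt_n^{-\alpha}\lambda_k(W_n(\cdot,1/t_n))$. By Proposition~\ref{prop:BS},
$g_{n,k}\asymp(k+1)^2n^{-2\alpha}$, and for large $k$
\begin{equation}
\label{eq:gnk}
 \sqrt{g_{n,k}}=\frac{b\,\nu_k(W_n(\cdot,0))}{t_n^\alpha\,S(W_n(\cdot,1/t_n))}
 \Big(1+O\Big(\frac1{nk^2}\Big)\Big).
\end{equation}
For $n=jn_*$ the main term is a function of $k$ divided by a function of $j$. Indeed, write
$\nu_k=\nu_k(W_0(\cdot,0))$, $S(\epsilon)=S(W_0(\cdot,\epsilon))$ and
$\kappa_j=\omega^{-1}t_n(S(1/t_n)/S(0))^{1/\alpha}$. Since $S$ is smooth, there are $A>0$
and $\theta\in\RR$ such that
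\begin{equation}
\label{eq:product}
 \sqrt{g_{jn_*,k}}=A\frac{\nu_k}{\kappa_j^\alpha}\Big(1+O\Big(\frac1{jk^2}\Big)\Big),\qquad
 \kappa_j=j+\theta+O(1/j),\qquad \nu_k=k+\tfrac12+O(1/k).
\end{equation}
Finally, we define $v_n=\sfm(W_n(\cdot,0))\,x_n^a\asymp n^\gamma$.

\begin{lemma}
\label{lem:slope}
Let $G\subset(0,\infty)$ be a compact interval and $R>0$. Let $\psi$ be a real normalized
eigenfunction corresponding to $E_{n,k}(g)$. Then
\[
 E_{n,k}'(g)=\int_{I_n}V\psi^2=-(1+o(1))v_n,\qquad n\to\infty,
\]
uniformly over $g\in G$ and $k$ such that $|E_{n,k}(g)|\le R$. In particular, for large $n$
each set $\{g\in G:|E_{n,k}(g)|\le R\}$ is an interval, possibly empty.
\end{lemma}
\begin{proof}
The first equality is the Feynman--Hellmann formula. In \eqref{eq:scaled} we have
$\lambda\to\infty$ and $(1/t_n,e)\to0$, so the second one follows from
Lemma~\ref{lem:average} with $f=W_n(\cdot,\epsilon)$. A function whose derivative is
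negative whenever its value lies in $[-R,R]$ cannot return to $[-R,R]$ after leaving it.
\end{proof}

\subsection{Decoupling of the wells}
Choose smooth non-decreasing functions $\zeta_n$, equal to $0$ to the left of the middle
third of $B_n$ and to $1$ to the right of it, with $|\zeta_n^{(i)}|\le C\ell_n^{-i}$ for
$i=1,2$. The functions $\chi_n=\zeta_n-\zeta_{n+1}$ are supported in the interior of $I_n$
and form a partition of unity near infinity. We need the following estimate of Agmon type
for the commutator $[\tau_g,\zeta_n]u=-2\zeta_n'u'-\zeta_n''u$.

\begin{lemma}
\label{lem:barrier}
Let $G\subset(0,\infty)$ be compact and $R>0$. For all large $n$, all $g\in G$,
$E\in[-R,R]$ and $u\in H^2(B_n)$,
\[
 \big\|[\tau_g,\zeta_n]u\big\|\le\ue^{-cn^\alpha}\|u\|_{B_n}+C\|(\tau_g-E)u\|_{B_n}.
\]
\end{lemma}
\begin{proof}
Let $f=(\tau_g-E)u$. On $B_n$ we have $gV-E\ge3\beta^2$ with $\beta\asymp x_n^{a/2}$, so
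that $\beta\ell_n\asymp n^\alpha$. Put
\[
 \Phi=\sinh(\beta|B_n|/3),\qquad
 \phi(x)=\min\big\{1,\Phi^{-1}\sinh\big(\beta\dist(x,\partial B_n)\big)\big\}.
\]
Then $\phi$ vanishes on $\partial B_n$ and $\phi'^2\le\beta^2(\phi^2+\Phi^{-2})$.
Integration by parts over $B_n$ gives
\[
 \|(\phi u)'\|^2+\int(gV-E)|\phi u|^2=\|\phi'u\|^2+\Re\int\phi^2f\bar u
 \le2\beta^2\|\phi u\|^2+\beta^2\Phi^{-2}\|u\|^2+\beta^{-2}\|f\|^2 .
\]
Hence $\|(\phi u)'\|^2+\beta^2\|\phi u\|^2\le\beta^2\Phi^{-2}\|u\|^2+\beta^{-2}\|f\|^2$. On
the support of $\zeta_n'$ we have $\phi=1$ and $|\zeta_n^{(i)}|\le C\beta^i$. Thus the norm
of the commutator term is at most $C\beta^2\Phi^{-1}\|u\|+C\|f\|$, as required.
\end{proof}

Let $d_n(E)=\dist(E,\sigma(H_g^{(n)}))$. If $u\in H^2(I_n)$, then
$\chi_nu\in\Dom(H_g^{(n)})$, so Lemma~\ref{lem:barrier} gives, for large $n$,
\begin{equation}
\label{eq:cell}
 d_n(E)\|\chi_nu\|\le\|(\tau_g-E)(\chi_nu)\|
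 \le2\ue^{-cn^\alpha}\|u\|_{I_n}+C\|(\tau_g-E)u\|_{I_n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u,\tilde u$ be real solutions of $\tau_gu=0$ with $u\tilde u'-u'\tilde u=1$. Then
\[
 1=\int\zeta_n'(u\tilde u'-u'\tilde u)=\int\tilde u\,[\tau_g,\zeta_n]u
 \le\ue^{-cn^\alpha}\|u\|_{B_n}\|\tilde u\|_{B_n}.
\]
So they cannot both be square integrable, and $\tau_g$ is in the limit point case.

\begin{claim}
\label{clm:dist}
$E\in\Sigma_g$ if and only if $\liminf_{n\to\infty}d_n(E)=0$.
\end{claim}
Suppose that along a subsequence $H_g^{(n)}$ has eigenvalues tending to $E$, with
normalized eigenfunctions $\psi_n$. By \eqref{eq:cell}, $(\tau_g-E)(\chi_n\psi_n)\to0$.
Since $\chi_n=1$ at the points of $I_n$ where $V<0$, we have $V\ge-Cv_n\chi_n^2$ on $I_n$.
So Lemma~\ref{lem:slope} gives $\|\chi_n\psi_n\|\ge c$, and $E\in\Sigma_g$ by Weyl's
criterion.

Suppose now that $d_n(E)\ge c$ for all large $n$. Let $u\in C_c^\infty(X,\infty)$ with $X$
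large. On the support of $u$ we have $\sum\chi_n^2\ge\frac12$, and every point lies in at
most two intervals $I_n$. Squaring and summing \eqref{eq:cell}, we obtain
$\|u\|^2\le\frac12\|u\|^2+C\|(\tau_g-E)u\|^2$. Thus $E$ is a point of regular type of the
minimal operator on $(X,\infty)$, and $E\notin\Sigma_g$ by the decomposition principle
\cite{Glazman}. This proves the claim.

We now apply Lemma~\ref{lem:slope} with $G=[g/2,2g]$ and large $R$. Take a sequence of
pairs $(n,k)$ with $n\to\infty$, along which one of the quantities $E_{n,k}(g)$ and
$v_n(g_{n,k}-g)$ is bounded. We integrate $E_{n,k}'$, starting from $g$ in the first case
and from $g_{n,k}$ in the second. Since $g_{n,k}$ is the only positive zero of $E_{n,k}$,
in both cases we get $E_{n,k}(g)=(1+o(1))v_n(g_{n,k}-g)$. The theorem follows from
Claim~\ref{clm:dist}.
\end{proof}

\section{Approximation by resonant couplings}
\label{sec:dioph}
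We first count near coincidences among the numbers $\nu_k/\kappa_n^\alpha$. The count is a
local and inhomogeneous variant of the spacing lemma of Fouvry and Iwaniec
\cite[Lemma~1]{FI}. The passage from the count to a statement about almost all points
follows the method of regular and ubiquitous systems, see \cite{BDV}.

For $X\ge2$, $0<\Delta<1$ and $r\ge0$, let $h(r;X,\Delta)$ be the largest integer $h\ge0$
for which there are $q\in\NN$ and $p\in\ZZ$ satisfying $hq\le X$ and $h|p-qr|\le\Delta$.

\begin{lemma}
\label{lem:strip}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $z\in\RR$, and let $Z$ be an interval with $|Z|\le X$. The number of
$(n,n')\in\ZZ^2$ such that $n\in Z$ and $|n'-rn-z|\le\Delta/2$ is at most
$2|Z|\Delta+2+h(r;X,\Delta)$.
\item Let $J_i\subset[0,\Lambda]$ be disjoint intervals of length at least
$\Delta/(\Lambda X)$. Let $r_i\in J_i$ and $h_i=h(r_i;X,\Delta)$. Then for all $M>0$
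\[
 \sum_ih_i^2\le CX^2\log X,\qquad \sum_{i:\,h_i\ge M}h_i\le CX^2/M,
\]
where $C$ depends only on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let there be $m\ge2$ such points. If they are not collinear, then by Pick's formula
their convex hull has area at least $m/2-1$. It lies in a parallelogram of area
$|Z|\Delta$, so $m\le2|Z|\Delta+2$. If they are collinear, then by convexity they form an
arithmetic progression. Its difference $(q,p)$ may be taken with $q\ge1$, because
$\Delta<1$. Then $(m-1)q\le X$ and $(m-1)|p-qr|\le\Delta$, so $m\le1+h(r;X,\Delta)$.

(ii) Let $M\ge1$. If $h_i\ge M$, then $J_i$ meets the closed interval of length
$2\Delta/(Mq)$ centered at $p/q$, for some $q\le X/M$ and $0\le p\le\Lambda q+1$. Hence
\[
 \#\{i:h_i\ge M\}\le\sum_{q\le X/M}(\Lambda q+2)\Big(2+\frac{2\Lambda X}{Mq}\Big)
 \le C\frac{X^2}{M^2}.
\]
As $h_i\le X$, both estimates follow by dyadic summation.
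\end{proof}

\begin{theorem}
\label{thm:khintchine}
Let $\alpha>0$, and let $\kappa_n=n+\theta+O(1/n)$ and $\nu_k=k+\theta'+O(1/k)$ be positive
sequences. Put $y_{n,k}=\log\nu_k-\alpha\log\kappa_n$. Then for almost every $y\in\RR$
\begin{equation}
\label{eq:khintchine}
 \liminf_{n,k\to\infty}nk\,|y-y_{n,k}|<\infty .
\end{equation}
\end{theorem}
\begin{proof}
Exchanging the two sequences replaces $\alpha$ by $1/\alpha$ and $y$ by $-y/\alpha$, so we
may assume that $\alpha\le1$. Fix a bounded interval $U_0$, and let $U\subset U_0$ be an
interval of length $\delta\le1$. The constants below may depend on $U_0$, but not on $U$.
For an integer $j$, sufficiently large in terms of $\delta$, we set
\[
 N=2^j,\qquad K=N^\alpha\le N,\qquad L=j\log j,\qquad \rho=\frac L{NK}.
\]
Let $\mathcal P$ be the set of $(n,k)$ with $N\le n<2N$ and $y_{n,k}\in U$. Its elements
satisfy $k\asymp K$, and $\#\mathcal P\ge c\delta NK$. Let $T$ be the number of ordered
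pairs of elements of $\mathcal P$ such that $|y_{n,k}-y_{n',k'}|\le\rho$.

\begin{claim}
\label{clm:pairs}
$T\le C\delta NKL$.
\end{claim}
Fix $k,k'\asymp K$ and put $r_{k,k'}=(\nu_{k'}/\nu_k)^{1/\alpha}$. These numbers lie in a
fixed compact interval $J\subset(0,\infty)$. The condition $(n,k)\in\mathcal P$ confines $n$
to an interval of length at most $\min\{N,C\delta N\}$. The condition
$|y_{n,k}-y_{n',k'}|\le\rho$ implies that $|\kappa_{n'}-r_{k,k'}\kappa_n|\le CN\rho$. As
$N\rho\ge1/N$, we get
\[
 |n'-r_{k,k'}n-\theta(r_{k,k'}-1)|\le\Delta/2,\qquad \Delta=C_1N\rho=C_1L/K<1 .
\]
By Lemma~\ref{lem:strip}(i), the number of admissible $(n,n')$ is at most
$CM+2+h(r_{k,k'};N,\Delta)$, where $M=\delta N^2\rho$.

Divide $J$ into intervals $J_i$ of length between $\sigma$ and $2\sigma$, where
$\sigma=\rho+K^{-2}$. Let $h_i$ be the maximum of $h(\cdot\,;N,\Delta)$ on $J_i$, attained
at $r_i$. Let $f_i$ be the number of $(k,k')$ with $r_{k,k'}\in J_i$. Such pairs satisfy
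$|\nu_{k'}-r_i^\alpha\nu_k|\le CK\sigma$. As $K\sigma\ge1/K$, we get
\[
 |k'-r_i^\alpha k-\theta'(r_i^\alpha-1)|\le\Delta'/2,\qquad \Delta'=C_2K\sigma<1 .
\]
Thus $f_i\le CK^2\sigma+h_i'$, where $h_i'=h(r_i^\alpha;CK,\Delta')$.

Lemma~\ref{lem:strip}(ii) applies to $(h_i)$. It also applies to $(h_i')$, because the
images of the $J_i$ under $r\mapsto r^\alpha$ are disjoint and have length $\asymp\sigma$.
Using $\sum f_i\le CK^2$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
 T\le\sum_if_i(CM+2+h_i)
 &\le CK^2(M+1)+CK^2\sigma\sum_{i:\,h_i\ge M}h_i+\sum_ih_ih_i'\\
 &\le CK^2(M+1)+C\frac{K^2\sigma}{\delta\rho}+CNK\log N .
\end{align*}
Here $K^2M=\delta NKL$ and $K^2\sigma/\rho=K^2+1/\rho\le2NK$. Since $L/\log N\to\infty$,
the claim follows.

Cut $U$ into consecutive intervals of length $\rho$, the last one possibly shorter. By the
Cauchy--Schwarz inequality and Claim~\ref{clm:pairs}, at least
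$(\#\mathcal P)^2/T\ge c\delta/\rho$ of them contain a point $y_{n,k}$ with
$(n,k)\in\mathcal P$. So we can select a $\rho$-separated set of such points of cardinality
$\asymp\delta/\rho$. From now on we indicate the dependence on $j$. Let $F_j$ be the union
of the intervals of radius $\varepsilon_j=\rho_j/L_j=2^{-j(1+\alpha)}$ centered at the
selected points. Then $|F_j|\asymp\delta/L_j$. For $i\le j$, each interval of $F_i$ meets
at most $2\varepsilon_i/\rho_j+2$ intervals of $F_j$, so
\[
 |F_i\cap F_j|\le C\frac\delta{\rho_i}\Big(\frac{\varepsilon_i}{\rho_j}+1\Big)\varepsilon_j
 \le C\delta\Big(\frac1{L_iL_j}+\frac{2^{i-j}}{L_i}\Big).
\]
Since $\sum1/L_j=\infty$, the Kochen--Stone inequality \cite{KS} yields
\[
 \big|\limsup_{j\to\infty}F_j\big|\ge\limsup_{m\to\infty}
 \frac{\big(\sum_{j\le m}|F_j|\big)^2}{\sum_{i,j\le m}|F_i\cap F_j|}\ge c\delta .
\]
The set $\limsup F_j$ lies in the closure of $U$, and its points satisfy
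\eqref{eq:khintchine}. As $c$ is independent of $U$, the set where \eqref{eq:khintchine}
fails has no density point in the interior of $U_0$. Hence it is a null set.
\end{proof}

We apply the theorem to \eqref{eq:product} with $y=\log(\sqrt g/A)$. The pairs $(j,k)$ that
it provides satisfy $k\asymp j^\alpha$, and the error in \eqref{eq:product} is $O(1/(jk))$.
This gives the following.

\begin{corollary}
\label{cor:approx}
For almost every $g>0$ we have
$\liminf_{n\to\infty}n^{1+\alpha}\min_k|g-g_{n,k}|<\infty$.
\end{corollary}

\section{Dependence on the coupling}
\label{sec:coupling}
To bound the dimension from below we use Durand's version of the mass transference
principle of Beresnevich and Velani \cite{BV}.

\begin{theorem}[{\cite[Theorems 1 and 2]{Durand}}]
\label{thm:durand}
Let $0<s<1$, and let $O\subset\RR$ be open and non-empty. There is a class of subsets of
$\RR$, closed under countable intersections, with the following properties. Each of its
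members meets $O$ in a set of Hausdorff dimension at least $s$. It contains
$\limsup_i(z_i-r_i,z_i+r_i)$ whenever the radii $r_i>0$ are bounded, the set
$\{i:|z_i|<m,\ r_i>1/m\}$ is finite for each $m$, and $\limsup_i(z_i-r_i^s,z_i+r_i^s)$ has
full measure in $O$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Given $E\in\RR$ and $\epsilon>0$, let $U_{n,k}$ be the open interval with center
$g_{n,k}-E/v_n$ and radius $\epsilon/v_n$. Let $\mathcal U(E,\epsilon)$ be the set of points
lying in infinitely many $U_{n,k}$. For fixed $n$ the centers tend to infinity with $k$.
Since $\Sigma_g$ is closed, Theorem~\ref{thm:B} gives
\begin{equation}
\label{eq:G}
 \mathcal G=(0,\infty)\cap\bigcap_{E,\epsilon\in\mathbb Q,\ \epsilon>0}\mathcal U(E,\epsilon).
\end{equation}
By Corollary~\ref{cor:approx}, each open set $O_m=\bigcup_{n\ge m}\bigcup_kU_{n,k}$ is dense
in $(0,\infty)$. So $\mathcal G$ is a dense $G_\delta$ set by Baire's theorem.

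(i) We use an argument of Cassels \cite{Cassels}. By \eqref{eq:exponents},
$\gamma\le1+\alpha$. Let $g$ be as in Corollary~\ref{cor:approx}. For infinitely many $n$
some interval $U_{n,k}$, whose length is $\asymp n^{-\gamma}$, lies within distance
$O(n^{-\gamma})$ of $g$. Hence $g$ is not a density point of $(0,\infty)\setminus O_m$. This
set is therefore null, and (i) follows from \eqref{eq:G}.

(ii) Now $s_0=(1+\alpha)/\gamma=\frac12+\frac1a<1$. If $\Sigma_g\ne\emptyset$, then there is
$C\in\NN$ such that $|g-g_{n,k}|<Cn^{-\gamma}$ for infinitely many $(n,k)$ with
$k\le Cn^\alpha$. For $s>s_0$ we have $\sum n^{\alpha-s\gamma}<\infty$, so these $g$ form a
set of dimension at most $s_0$.

For $0<s<s_0$, the number $(\epsilon/v_n)^s$ is of larger order than both $n^{-1-\alpha}$
and $|E|/v_n$. By Corollary~\ref{cor:approx}, Theorem~\ref{thm:durand} applies to every
$\mathcal U(E,\epsilon)$ in any open interval $O\subset(0,\infty)$. By \eqref{eq:G}, the
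dimension of $\mathcal G\cap O$ is at least $s$.

(iii) Here $\gamma\le1$. Put $\xi_k=(A\nu_k/\sqrt g)^{1/\alpha}$. By \eqref{eq:product},
$g_{jn_*,k}=g(\xi_k/\kappa_j)^{2\alpha}(1+O(j^{-1}k^{-2}))$. Hence there is $c_1>0$ such
that, when $k\to\infty$ and $j/\xi_k\to1$,
\[
 v_{jn_*}(g_{jn_*,k}-g)=(c_1+o(1))\,\xi_k^{\gamma-1}(\xi_k-j-\theta)+o(1).
\]
If $\gamma<1$, then the choice $j=\lfloor\xi_k-E\xi_k^{1-\gamma}/c_1\rfloor$ produces the
limit $E$, for any $E\in\RR$. If $\gamma=1$, then it suffices to know that $(\xi_k)$ is
equidistributed modulo one. In this case $p:=1/\alpha=2a/(2-a)$. By \eqref{eq:BS} there are
constants $\mathsf c_i'$ independent of $g$, with $\mathsf c_0'>0$, such that
\[
 \xi_k=g^{-p/2}\sum_{0\le i\le p/2}\mathsf c_i'\big(k+\tfrac12\big)^{p-2i}+o(1).
\]
If $p\notin\NN$, then the derivative of order $\lceil p\rceil$ of this sum is eventually
monotone and tends to zero more slowly than $1/k$. So equidistribution follows from the
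Fej\'er--van der Corput theorem. If $p\in\NN$, then the sum is a polynomial, and Weyl's
theorem applies unless $\mathsf c_0'g^{-p/2}$ is rational. For both theorems see
\cite[Chapter~1, Section~3]{KN}.
\end{proof}

\section{Pure point spectrum}
\label{sec:loc}
The assertion about almost every $\eta$ in the next theorem is of the type proved in
\cite{KMP,Stolz}. For a fixed $\eta$ we eliminate double resonances, an idea from the theory
of random operators \cite{FMSS}. One parameter is enough for this, because the levels of
distant wells move with very different speeds.

\begin{theorem}
\label{thm:loc}
Let $b<1+a/2$. Every measure $\mu_{g,\eta}$ is carried by a set of Hausdorff dimension zero.
For each $\eta$ and almost every $g$, and also for each $g$ and almost every $\eta$, the
operator $H_{g,\eta}$ has pure point spectrum, and each of its eigenfunctions is
$O(\exp(-cx^{1+a/2}))$.
\end{theorem}
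\begin{proof}
Let us call $E$ \emph{tempered} if $\int_0^\infty\sfs(x;E)^2(1+x)^{-2a-2}\ud x<\infty$. All
eigenvalues are tempered.

\begin{claim}
\label{clm:tempered}
$\mu_{g,\eta}$-almost every $E$ is tempered.
\end{claim}
Indeed, for $u\in\Dom(H_{g,\eta})$ the Sobolev inequality gives
\begin{equation}
\label{eq:sobolev}
 |u(x)|\le C\big(\|u\|_{[x,x+1]}+\|u''\|_{[x,x+1]}\big)\le C(1+x)^a\|(H_{g,\eta}-i)u\| .
\end{equation}
We apply it to $u=\int\sfs(\cdot\,;E)f(E)\,\mu_{g,\eta}({\rm d}E)$ with compactly supported
$f\in L^2(\mu_{g,\eta})$. By duality,
$\int\sfs(x;E)^2(1+E^2)^{-1}\mu_{g,\eta}({\rm d}E)\le C(1+x)^{2a}$. The claim follows from
Fubini's theorem.

Put $\epsilon_n=\exp(-n^{\alpha/2})$. Let $Z_g$ be the set of $E$ such that
$d_n(E)<\epsilon_n$ for infinitely many $n$. By the min-max principle, $H_g^{(n)}$ has at
most $n^C$ eigenvalues below any fixed level when $n$ is large. So $Z_g$ has Hausdorff
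dimension zero.

\begin{claim}
\label{clm:decay}
If $E$ is tempered and $E\notin Z_g$, then $\sfs(x;E)=O(\exp(-cx^{1+a/2}))$.
\end{claim}
The numbers $w_n=\|\chi_n\sfs\|$ grow at most polynomially, and
$\|\sfs\|_{I_n}\le w_{n-1}+w_n+w_{n+1}$. By \eqref{eq:cell}, for all large $n$,
\[
 w_n\le\ue^{-cn^\alpha}\max\{w_{n-1},w_{n+1}\}.
\]
Iterating this $\lfloor n/2\rfloor$ times, we get $w_n\le C\exp(-cn^{1+\alpha})$. Since
$n^{1+\alpha}\asymp x_n^{1+a/2}$, the first inequality in \eqref{eq:sobolev} proves the
claim.

By the two claims, $\mu_{g,\eta}$ is carried by $Z_g$ and countably many eigenvalues. This
proves the first assertion. The remaining conclusions hold whenever
$\mu_{g,\eta}(Z_g)=0$. For fixed $g$ this is true for almost every $\eta$, because the
average of $\mu_{g,\eta}$ over $\eta\in\sS^1$ is a multiple of the Lebesgue measure
(spectral averaging, see \cite[Chapter~11]{Simon}).

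Now fix $\eta$, a compact interval $G\subset(0,\infty)$ and $R>0$. Let
$N=\lfloor\delta n\rfloor$, where $\delta>0$ is so small that $|V|\le v_n/4$ on
$[0,\max B_N]$ for large $n$. Let $T_g^{(n)}$ be $\tau_g$ on this interval, with the
condition $\eta$ at zero and the Dirichlet condition at the other end. Its eigenvalues
$F_{n,l}(g)$ satisfy $|F_{n,l}'|\le v_n/4$. Consider
\[
 \mathcal B_n=\big\{g\in G:|E_{n,k}(g)|\le R+1\text{ and }
 |E_{n,k}(g)-F_{n,l}(g)|\le2\epsilon_n\text{ for some }k,l\big\}.
\]
By the min-max principle, only $k,l\le n^C$ can occur. By Lemma~\ref{lem:slope}, for large
$n$ the first condition defines an interval on which $(E_{n,k}-F_{n,l})'\le-v_n/4\le-1$.
Hence $|\mathcal B_n|\le n^C\epsilon_n$. By the Borel--Cantelli lemma, almost every $g\in G$
lies in only finitely many $\mathcal B_n$.

Take such a $g$ and a tempered $E\in[-R,R]$. The function $(1-\zeta_N)\sfs$ belongs to
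$\Dom(T_g^{(n)})$, and its norm is bounded from below. By Lemma~\ref{lem:barrier}, for
large $n$,
\[
 \dist\big(E,\sigma(T_g^{(n)})\big)\le C\ue^{-cN^\alpha}\|\sfs\|_{B_N}\le\epsilon_n .
\]
As $g\notin\mathcal B_n$, we must have $d_n(E)\ge\epsilon_n$. Thus $E\notin Z_g$. Since $G$
and $R$ were arbitrary, Claim~\ref{clm:tempered} gives $\mu_{g,\eta}(Z_g)=0$ for almost
every $g$.
\end{proof}

\begin{remark}
Exceptional boundary conditions do exist. If $\Sigma_g=\RR$, then by \cite{Gordon,DMS} the
operator $H_{g,\eta}$ has no eigenvalues for a dense $G_\delta$ set of $\eta$. For these
$\eta$ the spectrum is purely singular continuous. Our method does not decide which
alternative holds for an individual pair $(g,\eta)$.
\end{remark}

\section{The case of fast oscillations}
\label{sec:fast}
Let $b>1+a/2$. We put $p=a+1-b$, $\beta=\max\{p,0\}$ and $\sigma(x)=gb^{-1}x^pQ(x^b)$, so
that $\sigma'=gV+p\sigma/x$. Let $\Omega(E)$ be equal to $E$, $E+\Theta$ or $\Theta$,
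according as $p<0$, $p=0$ or $p>0$. With the solution $\sfs=\sfs(\cdot\,;E)$ we associate
the column vector
\[
 Y=(Y_1,Y_2)^t=\big(x^{\beta/2}\sfs,\ x^{-\beta/2}(\sfs'-\sigma\sfs)\big)^t .
\]

\begin{lemma}
\label{lem:turan}
For every $\eta$ the limit $D(E)=\lim_{x\to\infty}(\Omega(E)Y_1^2+Y_2^2)$ exists locally
uniformly on $\{\Omega>0\}$. The function $D$ is continuous and positive there.
\end{lemma}
\begin{proof}
In the variable $t=x^b$ we have
\[
 \frac{{\rm d}Y}{{\rm d}t}=\frac{t^{-\delta}}b
 \begin{pmatrix}
 \hat\sigma+\frac\beta2x^{-1-\beta}&1\\
 -Ex^{-2\beta}-\hat\sigma^2-px^{-1-\beta}\hat\sigma&-\hat\sigma-\frac\beta2x^{-1-\beta}
 \end{pmatrix}Y,\qquad \hat\sigma=\frac gb\,x^{p-\beta}Q(t),
\]
where $\delta=(b-1-\beta)/b$. The assumption $b>1+a/2$ gives $\delta>0$. The entries of the
matrix are polynomials in $E$, $Q(t)$ and finitely many negative powers of $t$. For
$t=n\omega+r$ with $r\in[0,\omega]$, each power factors as
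$t^{-e}=(n\omega)^{-e}(1+r/(n\omega))^{-e}$. So on the $n$th period the system depends on
$n$ only through a vector $\xi_n$, whose coordinates are
$\varepsilon_n=(n\omega)^{-\delta}/b$ and finitely many negative powers of $n\omega$. The
dependence is smooth near $\xi=0$, and the right-hand side carries the factor
$\varepsilon_n$. Hence the transfer matrix over the $n$th period has the form
\[
 X_n=\Id+\varepsilon_nM_n,\qquad M_n=M(\xi_n,E),\qquad
 M(0,E)=\omega\begin{pmatrix}0&1\\-\Omega(E)&0\end{pmatrix},
\]
with $M$ smooth. The coordinates of $\xi_n$ decrease to zero, so
$\sum_n\sup_{E\in K}\|M_{n+1}-M_n\|<\infty$ for every compact $K\subset\{\Omega>0\}$.

Let $y_n$ be the value of $Y$ at $t=n\omega$, and consider the Tur\'an determinant
\[
 D_n=\varepsilon_n^{-1}\det(y_{n+1},y_n)=\det(M_ny_n,y_n).
\]
The quadratic forms $\det(M_nY,Y)$ converge to $\omega(\Omega Y_1^2+Y_2^2)$, so
$D_n\asymp\|y_n\|^2$ on $K$ for large $n$. Since $\det X_n=1$ and $X_n$ commutes with $M_n$,
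we also have $D_n=\det(M_ny_{n+1},y_{n+1})$. Therefore
\[
 |D_n/D_{n+1}-1|\le C\|M_{n+1}-M_n\|,
\]
and $\log D_n$ converges uniformly on $K$. Finally, $Y=(\Id+O(\varepsilon_n))y_n$ on the
$n$th period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\Omega(E)>0$, and let $\sfs,\tilde\sfs$ be two solutions as above with Wronskian one.
The vectors $Y,\tilde Y$ are bounded at infinity and $\det(Y,\tilde Y)=1$. Hence
$Y_1^2+\tilde Y_1^2\asymp1$, that is, $\sfs^2+\tilde\sfs^2\asymp x^{-\beta}$. So the limit
circle case occurs exactly when $\beta>1$, which means $a>b$.

Let $a\le b$. We use a form of Carmona's formula \cite{Carmona}: for any numbers $z_x$ with
$\Im z_x>0$,
\[
 \frac1\pi\frac{\Im z_x}{|\sfs'(x;E)-z_x\sfs(x;E)|^2}\ud E\longrightarrow\mu_{g,\eta}
 \qquad\text{vaguely as }x\to\infty .
\]
Indeed, the left-hand side is the measure of the Herglotz function defined by the boundary
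condition $u'(x)=z_xu(x)$. This function takes values in the Weyl discs, so it converges to
the Weyl function. Given $E_1$ with $\Omega_1=\Omega(E_1)>0$, we take
$z_x=\sigma(x)+i\sqrt{\Omega_1}\,x^\beta$. The density on the left becomes
$\sqrt{\Omega_1}/(\pi(\Omega_1Y_1^2+Y_2^2))$. By Lemma~\ref{lem:turan}, its ratio to
$\sqrt{\Omega(E)}/(\pi D(E))$ is arbitrarily close to one for $E$ near $E_1$ and large $x$.
Consequently,
\[
 \mu_{g,\eta}({\rm d}E)=\frac{\sqrt{\Omega(E)}}{\pi D(E)}\ud E\qquad\text{on }\{\Omega>0\}.
\]

It remains to show, for $p\le0$, that $\Sigma_g$ does not meet $\{\Omega<0\}$. For real $w$
of class $C^1$ and $u\in C_c^\infty(0,\infty)$ we have
\[
 \int\bar u\,\tau_gu=\int|u'-wu|^2+\int(gV-w'-w^2)|u|^2 .
\]
If $p<0$, we take $w=\sigma$, and then $gV-w'-w^2\to0$ at infinity. If $p=0$, we take
$w=\sigma-b^{-1}x^{1-b}P(x^b)$, where $P$ is a periodic primitive of $g^2Q^2/b^2-\Theta$,
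and then $gV-w'-w^2\to-\Theta$. The decomposition principle completes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}
Let $V(x)=x^a\sin x$ with $0<a\le2$. Then $\alpha=a/2$, $x_n=t_n=2\pi(n-\frac14)$ and
$W_n(s,\epsilon)=-(1+\epsilon s)^a\cos s$. Euler's beta integral gives
\[
 S(0)=\frac{4\sqrt{2\pi}}{\Gamma(1/4)^2},\qquad
 \sfm:=\sfm(-\cos)=\frac{8\pi^2}{\Gamma(1/4)^4}=\frac\pi4S(0)^2 .
\]
The function $S(\epsilon)$ is even, so $S(\epsilon)=S(0)+O(\epsilon^2)$. For $a=2$ it is
constant. By \eqref{eq:BS}, $\frac\pi4\nu_k^2=\frac\pi4k(k+1)+E_0+o(1)$ with an absolute
constant $E_0$. Only the pairs with $k^2\asymp n^a$ matter in Theorem~\ref{thm:B}, and for
them \eqref{eq:gnk} yields
\begin{equation}
\label{eq:sine}
 v_n(g_{n,k}-g)=E_0+\frac\pi4k(k+1)-\sfm gx_n^a+o(1),\qquad n\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $a=1$ the main term of \eqref{eq:sine} equals
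\[
 E_0+\frac\pi2\Big(\frac{k(k+1)}2-\vartheta\big(n-\tfrac14\big)\Big).
\]
If $\vartheta$ is irrational, then $k(k+1)/(2\vartheta)$ is equidistributed modulo one by
Weyl's theorem, so $\Sigma_g=\RR$. Let $\vartheta=p/q$ with $p,q\in\NN$. Then the above
numbers lie in a translate of $\frac\pi{2q}\ZZ$. Replacing $k$ by $k+2p$ increases
$k(k+1)/2$ by a positive integer multiple of $\vartheta$. So each value is attained with
arbitrarily large $n$, and Theorem~\ref{thm:B} gives the formula for $\Sigma_g$.

By Chudnovsky's theorem \cite[Chapter~7]{Chudnovsky}, the numbers $\pi$ and $\Gamma(1/4)$
are algebraically independent. Hence $\vartheta$ is irrational for $g=1$. The assertions
about the spectral type follow from Theorem~\ref{thm:loc}.
\end{proof}

\begin{example}
Let $V(x)=x^2\sin x$ and $d=16\pi\sfm g$. By \eqref{eq:sine}, $\Sigma_g$ is the set of limit
values, as $n\to\infty$, of
\[
 E_0-\frac\pi{16}+\frac\pi{64}\big(X^2-dY^2\big),\qquad X=4k+2,\quad Y=4n-1 .
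\]
By Theorem~\ref{thm:C}, this set is $\RR$ for almost every $d$. For $d=1$ we have
$|X^2-Y^2|\ge Y$, so the spectrum is discrete. For $d=2$ the form takes integer values, and
it is invariant under $(X,Y)\mapsto(17X+24Y,12X+17Y)$. This map preserves residues modulo
$4$, so every value is attained infinitely often, and $\Sigma_g$ is an infinite discrete
set.
\end{example}

\begin{thebibliography}{99}
\bibitem{AEM} F.~V. Atkinson, M.~S.~P. Eastham, and J.~B. McLeod, \emph{The limit-point,
limit-circle nature of rapidly oscillating potentials}, Proc. Roy. Soc. Edinburgh Sect.~A
\textbf{76} (1977), 183--196.
\bibitem{BDV} V. Beresnevich, D. Dickinson, and S. Velani, \emph{Measure theoretic laws for
lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~846.
\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the
Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006),
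971--992.
\bibitem{Carmona} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or
deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51} (1983), 229--258.
\bibitem{Cassels} J.~W.~S. Cassels, \emph{Some metrical theorems in Diophantine
approximation.~I}, Proc. Cambridge Philos. Soc. \textbf{46} (1950), 209--218.
\bibitem{Chudnovsky} G.~V. Chudnovsky, \emph{Contributions to the theory of transcendental
numbers}, Amer. Math. Soc., 1984.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld rules to all orders}, Ann.
Henri Poincar\'e \textbf{6} (2005), 925--936.
\bibitem{DMS} R. del Rio, N. Makarov, and B. Simon, \emph{Operators with singular continuous
spectrum.~II. Rank one operators}, Comm. Math. Phys. \textbf{165} (1994), 59--67.
\bibitem{Durand} A. Durand, \emph{Sets with large intersection and ubiquity}, Math. Proc.
Cambridge Philos. Soc. \textbf{144} (2008), 119--144; the results used here are restated in
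arXiv:0803.3852, Sections 2 and~3.
\bibitem{Everitt} W.~N. Everitt, \emph{A catalogue of Sturm--Liouville differential
equations}, Sturm--Liouville theory: past and present, Birkh\"auser, 2005, pp.~271--331.
\bibitem{FI} \'E. Fouvry and H. Iwaniec, \emph{Exponential sums with monomials}, J. Number
Theory \textbf{33} (1989), 311--333.
\bibitem{FMSS} J. Fr\"ohlich, F. Martinelli, E. Scoppola, and T. Spencer, \emph{Constructive
proof of localization in the Anderson tight binding model}, Comm. Math. Phys. \textbf{101}
(1985), 21--46.
\bibitem{Glazman} I.~M. Glazman, \emph{Direct methods of qualitative spectral analysis of
singular differential operators}, Israel Program for Scientific Translations, 1965.
\bibitem{Gordon} A.~Ya. Gordon, \emph{Pure point spectrum under 1-parameter perturbations
and instability of Anderson localization}, Comm. Math. Phys. \textbf{164} (1994), 489--505.
\bibitem{GJMS} A.~Ya. Gordon, V. Jak\v si\'c, S. Molchanov, and B. Simon, \emph{Spectral
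properties of random Schr\"odinger operators with unbounded potentials}, Comm. Math. Phys.
\textbf{157} (1993), 23--50.
\bibitem{KMP} W. Kirsch, S.~A. Molchanov, and L.~A. Pastur, \emph{One-dimensional
Schr\"odinger operator with unbounded potential: the pure point spectrum}, Funct. Anal.
Appl. \textbf{24} (1990), 176--186.
\bibitem{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J.
Math. \textbf{8} (1964), 248--251.
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences},
Wiley, 1974.
\bibitem{Littlewood} J.~E. Littlewood, \emph{On linear differential equations of the second
order with a strongly oscillating coefficient of $y$}, J. London Math. Soc. \textbf{41}
(1966), 627--638.
\bibitem{LSW} M. Luki\'c, S. Sukhtaiev, and X. Wang, \emph{Spectral properties of
Schr\"odinger operators with locally $H^{-1}$ potentials}, J. Spectr. Theory \textbf{14}
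(2024); arXiv:2206.07079.
\bibitem{McLeod} J.~B. McLeod, \emph{Some examples of wildly oscillating potentials}, J.
London Math. Soc. \textbf{43} (1968), 647--654.
\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math.
Soc., 2005.
\bibitem{SS} B. Simon and T. Spencer, \emph{Trace class perturbations and the absence of
absolutely continuous spectra}, Comm. Math. Phys. \textbf{125} (1989), 113--125.
\bibitem{Stolz} G. Stolz, \emph{Localization for Schr\"odinger operators with effective
barriers}, J. Funct. Anal. \textbf{146} (1997), 416--429.
\bibitem{ST} G. \'Swiderski and B. Trojan, \emph{Sturm--Liouville operators with
periodically modulated parameters. Part~I: Regular case}, arXiv:2507.12300.
\bibitem{White} D.~A.~W. White, \emph{Schr\"odinger operators with rapidly oscillating
central potentials}, Trans. Amer. Math. Soc. \textbf{275} (1983), 641--677.
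\end{thebibliography}

\end{document}
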